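\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\isub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\esub}[2]{[#1{\leftarrow}#2]}
\newcommand{\unf}[1]{#1{\downarrow}}
\newcommand{\lt}{\mathtt{l}}
\newcommand{\rt}{\mathtt{r}}
\newcommand{\at}{\mathtt{a}}
\newcommand{\bt}{\mathtt{b}}
\newcommand{\zt}{\mathtt{z}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\pad}{\mathsf{pad}}

\begin{document}
\title{Convertibility at Exponential Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Counting $\beta$-steps is a satisfactory cost model for a proof assistant only
if the results of evaluation can be compared efficiently. For Open
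Call-by-Value they can, because results are shallow. Once function bodies are
evaluated before being substituted, a few steps suffice to build terms of
exponential depth and doubly exponential size, for which no efficient equality
test is known. We show that depth alone is no obstacle. The results of arbitrary
$\beta$-derivations can be compared in randomized time polynomial in the size of
the derivations and in the \emph{width} of the results, roughly the number of
distinct subterms on one level. The proof rests on a theorem about matrix
identities: a nonzero noncommutative polynomial of width $w$ and degree $L$ does
not vanish identically on matrices of dimension polynomial in $w$ and $\log L$.
The classical bound is linear in $L$. Terms that are both exponentially deep and
exponentially wide are not covered.
\end{abstract}

\section{Introduction}

Proof assistants such as Coq evaluate open terms in order to compare
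them~\cite{GL}. A cost analysis of this task has two parts: evaluation must be
implemented with a small overhead, and the compact results that it produces must
be tested for equality without being unfolded.

For \emph{Open Call-by-Value} (Open CBV), that is, weak evaluation of possibly
open terms, both parts are understood. Accattoli and Guerrieri~\cite{AG} show
that three of its presentations have the same notion of cost, and this cost is
reasonable~\cite{ASC}. Results are represented with explicit substitutions (ES),
and are compared in linear time~\cite{CAS}. The same representation serves for
strong strategies that work from the outside in~\cite{ADL,ACS}.

\paragraph{Depth Explosion.} It does not serve for Strong CBV as a whole. Let
$D:=\lambda f.\lambda x.f(fx)$, $v_0:=\lambda z.zxx$, and
$v_{n+1}:=v_n\isub{x}{v_n}$. Then
\begin{equation}\label{eq:explosion}
D(\lambda x.v_n)\to_{\beta_v}
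\lambda x.(\lambda x.v_n)((\lambda x.v_n)x)\to_{\beta_v}
\lambda x.(\lambda x.v_n)v_n\to_{\beta_v}\lambda x.v_{n+1}.
\end{equation}
So $3n$ steps produce a normal form with $2^{2^n}$ occurrences of $x$ and depth
at least $2^n$. ES remove only one of the two exponentials. To remove the other,
one has to share different \emph{instances} of the same subterm. In the
first-order case this is what non-linear straight-line tree grammars do, and the
complexity of their equality problem is a long-standing question. The problem is
in PSPACE, and in polynomial time for linear grammars~\cite{BLM,Lohrey}.
Contexts with a single parameter can be treated as strings~\cite{SPS}.

\paragraph{Fingerprints.} A natural approach is to read constructors as random
linear maps, as Gulwani and Necula do in program analysis~\cite{GN}. A term then
becomes a polynomial in noncommuting variables, to be evaluated on random
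matrices. The difficulty is that matrices of any fixed dimension satisfy
polynomial identities, so that different terms may always get the same
fingerprint.

Bogdanov and Wee~\cite{BW} use a dimension linear in the degree. Arvind,
Joglekar, Mukhopadhyay, and Raja~\cite{AJMR} use a dimension logarithmic in the
number of monomials, and also give a test for a syntactically restricted class
of circuits. Raz and Shpilka~\cite{RS} test branching programs in time
polynomial in their width and length. For terms like those of
Eq.~\eqref{eq:explosion}, the degree, the length, and the logarithm of the
number of monomials are all exponential.

\paragraph{Contributions.} We prove that a polynomial dimension suffices for
narrow terms, even exponentially deep ones.
\begin{enumerate}
\item \emph{Matrix Identities}: a nonzero polynomial of width $w$ and degree $L$
is not an identity of $d\times d$ matrices for some $d=O((w\log(2wL))^6)$
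(Thm.~\ref{thm:identities}). Thus noncommutative circuits of polynomial width
and unrestricted degree have a randomized polynomial-time identity test.
\item \emph{Convertibility}: the results of two $\beta$-derivations can be
compared in randomized time polynomial in the size of the derivations and in the
width of the results (Thm.~\ref{thm:conversion}). No strategy is assumed.
\end{enumerate}

\paragraph{On the Scope of the Result.} One would like a polynomial test for all
terms, and we do not obtain it: the bound on the width is essential to our
proof. The test is randomized, and the size of a derivation includes the lengths
of the positions of its redexes. On the other hand, width is a property of the
results alone. The two derivations may be unrelated, their intermediate terms
may be wide, and the number of variables is not bounded by a constant. For
instance, the test applies to exponentially long compositions of substitutions
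that send each of $r$ variables to a pair of these variables, however the
compositions are bracketed and shared.

\paragraph{Road Map.} Sect.~\ref{sect:terms} turns derivations into shared
terms, and terms into polynomials. Sect.~\ref{sect:identities} proves the
theorem on identities, and Sect.~\ref{sect:conversion} applies it.
Appendix~\ref{app:basic} states the standard facts that we use, and
Appendix~\ref{app:proofs} contains all the proofs.

\section{Terms, Sharing, and Polynomials}\label{sect:terms}

Terms are given by $t,u::=x\mid\lambda x.t\mid tu$. They may be open, and
equality of terms is $\alpha$-equivalence. Capture-avoiding substitution is
noted $t\isub xu$. We allow unrestricted $\beta$-steps, which include the
$\beta_v$-steps and the fireball steps of~\cite{AG}, also under abstractions.

\subsection{Shared Terms}

Terms with ES have the further constructor $t\esub xu$, and their
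\emph{unfolding} $\unf t$ is obtained by executing all ES. A \emph{shared term}
is a term with ES, with named variables, stored as a directed acyclic graph. Its
\emph{size} is its number of nodes. A node may lie below several different ES,
which is how instances are shared. The unfolding of a shared term of size $s$
has depth at most $2^s$.

A derivation $\sigma\colon t\to_\beta^* u$ is given by $t$ and by the positions
$\pi_1,\dots,\pi_k$ of the contracted redexes, a position being a path from the
root. Its \emph{size} is $\|\sigma\|:=|t|+\sum_i(1+|\pi_i|)$.

\begin{lemma}[From Derivations to Shared Terms]\label{l:sharing}
From $\sigma\colon t\to_\beta^*u$ one computes in polynomial time a shared term
of size $O(\|\sigma\|^2)$ that unfolds to $u$.
\end{lemma}

\subsection{Width}

The \emph{level} of a position is the number of times that it enters the
argument of an application. For a normal form, it is the depth in the B\"ohm
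tree. The \emph{dangling} variables of a subterm occurrence are its free
variables that are bound above it. A \emph{section} is a subterm occurrence
taken up to $\alpha$-equivalence and injective renaming of its dangling
variables. Its \emph{weight} is one plus the number of these variables.

\begin{definition}[Width of a Term]
The \emph{width} of $t$ is the maximum, over all levels, of the total weight of
the distinct sections of $t$ at that level.
\end{definition}

For example, all the terms $\lambda x.v_n$ of Eq.~\eqref{eq:explosion} have
width at most $11$.

A \emph{polynomial} is a finite linear combination $f=\sum_\omega f_\omega\omega$
of words over a finite alphabet, with complex coefficients. It is an
\emph{identity in dimension $d$} if it vanishes whenever the letters are
replaced by complex $d\times d$ matrices. It is then an identity in all smaller
dimensions too. The \emph{residual} of $f$ by a word $\omega$ is
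$\partial_\omega f:=\sum_{\omega'}f_{\omega\omega'}\,\omega'$.

\begin{definition}[Width of a Polynomial]
The \emph{width} of $f$ is the maximum over $i$ of the dimension of the span of
$\{\partial_\omega f : |\omega|=i\}$.
\end{definition}

For homogeneous $f$, this is the width of the smallest algebraic branching
program for $f$, as shown by Nisan~\cite{Nisan}.

\subsection{Path Polynomials}

We spell a position as a word, writing $\lt$ and $\rt$ for the two sides of an
application and $\at$ for the body of an abstraction. Let $P_x(t)$ be the sum of
the positions of the free occurrences of $x$ in $t$. Let $P_\bullet(t)$ be the
sum of the positions of all bound occurrences, where in each of them the letter
$\at$ of the binder is changed to $\bt$. The index $*$ ranges over variables and
$\bullet$, and $[*\neq y]$ is $1$ if $*\neq y$ and $0$ otherwise.

\begin{lemma}[Basic Properties of Path Polynomials]\label{l:paths}
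\begin{enumerate}
\item \emph{Faithfulness}: $t=u$ iff $P_*(t)=P_*(u)$ for every index $*$.
\item \emph{Compositionality}: $P_y(y)=1$, $P_*(y)=0$ for $*\neq y$, and
\begin{align*}
P_*(tu)&=\lt P_*(t)+\rt P_*(u),\\
P_x(\lambda y.t)&=[x\neq y]\,\at P_x(t),\\
P_\bullet(\lambda y.t)&=\at P_\bullet(t)+\bt P_y(t),\\
P_*(t\isub yu)&=[*\neq y]\,P_*(t)+P_y(t)P_*(u).
\end{align*}
\end{enumerate}
\end{lemma}

Hence path polynomials can be evaluated on a shared term node by node. Scalars
are not enough for a test: $xy(x'y')$ and $xx'(yy')$ have the same values as
soon as $\lt$ and $\rt$ commute.

Levels count only the letter $\rt$, while residuals count all letters. The next
lemma reconciles the two notions of width by giving all levels the same length.

\begin{lemma}[Padding]\label{l:padding}
Let $t\neq u$ have width at most $W$ and depth at most $H$. There is a nonzero
polynomial $g$, of width at most $4W$ and degree at most $W(H+1)$, with the
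following property. If $g$ is not an identity in dimension $d$, then some
$P_*(t)-P_*(u)$ is not an identity in dimension $Wd$.
\end{lemma}

\section{Narrow Polynomials Are Not Identities}\label{sect:identities}

\begin{theorem}[Dimension Bound]\label{thm:identities}
There is an absolute constant $K$ such that, for all $w,L\geq1$, no nonzero
polynomial of width at most $w$ and degree at most $L$ is an identity in a
dimension $d\geq K(w\lceil\log_2(2wL)\rceil)^6$.
\end{theorem}

\paragraph{On the Proof Technique.} An identity gives a square linear system
that has unexpected solutions on matrices. We repeatedly replace such a system
by one of half its size, until it is too small to have any. It is easy to halve
the system by halving the dimension as well, but this only gives a bound
polynomial in $L$. We instead lose very few dimensions at each step.

To do so we specialize the matrices to a triangular form with a small zero
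block. The solutions that no longer fit in the large block reveal a new
equation, which holds on almost all of that block. The equation depends on the
matrices, and to fix it we must restrict them to a subvariety of small
codimension. The key point is that ``almost all'' can be rounded up to ``all''
even on such a subvariety, provided that we move to a prime dimension that does
not divide its degree.

\subsection{Pencils}

Let the letters be $1,\dots,m$, and let $R_d$ be the space of $m$-tuples of
complex $d\times d$ matrices. For $p<d$ we view $R_p$ as a subspace of $R_d$,
via $X\mapsto X\oplus0$.

A \emph{pencil} $Q\colon S\to T$ consists of finite-dimensional
$\mathbb Z$-graded spaces $S,T$ and of linear maps $Q_0,\dots,Q_m\colon S\to T$,
with $Q_0S_i\subseteq T_i$ and $Q_aS_i\subseteq T_{i+1}$ for $a\geq1$. It has
\emph{width at most $w$} if all $S_i$ and $T_i$ have dimension at most $w$. For
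$X\in R_d$ we set
\[
Q(X):=Q_0\otimes I_d+\sum_{a\geq1}Q_a\otimes X_a,\quad
\kappa_Q(X):=\dim\ker Q(X),\quad e(Q):=\dim\ker Q_0 .
\]
For $\zeta\in\C^\times$, let $D_\zeta$ act on $S_i$ and $T_i$ as $\zeta^i$. Then
$Q(\zeta X)=D_\zeta Q(X)D_\zeta^{-1}$. So $\kappa_Q$ is invariant under nonzero
scaling, as well as under simultaneous conjugation.

For a subspace $S'\subseteq S$, put $QS':=\sum_{a\geq0}Q_aS'$. The pencil is
\emph{full} if $\dim QS'\geq\dim S'$ for every graded $S'$. It is \emph{square
of size $n$} if $\dim S=\dim T=n\geq1$. An \emph{atom} is a full square pencil
for which the inequality is strict whenever $0\neq S'\neq S$. These are graded
variants of notions of Cohn~\cite{Cohn}.

For a nonzero homogeneous $\tau\in T$, the pencil $Q/\tau$ is $Q$ followed by
the projection onto $T/\C\tau$. Note that $\kappa_{Q/\tau}\geq\kappa_Q$ and
$e(Q/\tau)\leq e(Q)+1$. The \emph{transpose} $Q^\top\colon T^*\to S^*$ is a
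pencil for the opposite grading, and
\begin{equation}\label{eq:transpose}
\kappa_{Q^\top}(X^\top)=\kappa_Q(X)+(\dim T-\dim S)\,d .
\end{equation}
Transposition, and restriction to graded subspaces or quotients, do not increase
the width.

\begin{lemma}[Basic Properties of Pencils]\label{l:pencils}
Let $Q\colon S\to T$ be full.
\begin{enumerate}
\item\label{p:transpose} \emph{Transposition}: if $Q$ is square, then $Q^\top$
is full and $e(Q^\top)=e(Q)$.
\item\label{p:atoms} \emph{Factorization}: if $Q$ is square, then it has a block
triangular form whose diagonal blocks $Q^j$ are atoms with $e(Q^j)\leq e(Q)$. In
particular $\kappa_Q\leq\sum_j\kappa_{Q^j}$.
\item\label{p:trim} \emph{Trimming}: if $\dim T>\dim S$, then some $Q/\tau$ is
full.
\end{enumerate}
\end{lemma}

\begin{lemma}[Linearization]\label{l:linear}
Let $f\neq0$ be homogeneous of degree $L\geq1$ and width at most $w$. There is a
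full square pencil $Q$, of width at most $w$ and size at most $wL$, with
$e(Q)=1$, such that $\kappa_Q\geq d$ on $R_d$ whenever $f$ is an identity in
dimension $d$.
\end{lemma}

\subsection{Rounding}

A \emph{cone} is an irreducible closed subvariety of $R_d$ that is stable under
scaling and conjugation. On a cone, $\kappa_Q$ takes its minimum on a dense open
set, and we call this minimum its \emph{generic value}.

\begin{definition}[Round Cones]
A cone $B\subseteq R_p$ is \emph{round} if, for every pencil $Q$, the generic
value of $\kappa_Q$ on $B$ is a multiple of $p$. We then write this value as
$\delta_B(Q)\,p$.
\end{definition}

By Eq.~\eqref{eq:transpose}, the transpose $B^\top$ of a round cone is round.
That $R_p$ itself is round is an instance of the regularity lemma of Ivanyos,
Qiao, and Subrahmanyam~\cite{IQS}. Derksen and Makam~\cite{DM} combine that
lemma with a comparison of nearby dimensions. We need round cones inside a given
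subvariety.

\begin{lemma}[Rounding]\label{l:rounding}
Let $Y\subseteq R_d$ be a cone of codimension $c$ and degree $\Delta$. Let $p$
be a prime that does not divide $\Delta$, with $c+2\leq p<d$. Then $Y\cap R_p$
contains a round cone of codimension at most $c$ in $R_p$.
\end{lemma}

The proof computes Euler characteristics modulo $p$. This idea comes from work
on the index of varieties and on incompressibility~\cite{ELW,KM}.

\paragraph{Parameters.} For the rest of the section, fix integers $w,\ell\geq1$
and set
\[
M:=w\ell,\quad E:=6M,\quad C:=48M^2,\quad h:=C(\ell+2)+1,\quad J:=(8M+1)h .
\]
A pencil is \emph{small} if its width is at most $w$, both its spaces have
dimension at most $2^\ell$, and $e(Q)\leq E$.

\begin{lemma}[A Window of Primes]\label{l:window}
There are primes $p_0>p_1>\dots>p_J$ with $p_J\geq8C$,
$p_0-p_J\leq p_J/(8E)$, and $p_0\leq KM^6$, for an absolute constant $K$.
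\end{lemma}

We fix such primes. A pencil $Q$ is \emph{$(\delta,c,j)$-singular} if, for some
$i\leq j$, there is a round cone $B\subseteq R_{p_i}$ of codimension at most $c$
with $\delta_B(Q)\geq\delta$.

The degree of a cone cut out by a small pencil may be exponential, but it then
has only polynomially many prime factors. This is why we can always round after
a short descent.

\begin{lemma}[Descent]\label{l:descent}
Let $Q$ be small, $c\leq C$, and $i+h\leq J$. Let $\delta\geq1$ and
$N\geq(\delta-\frac12)p_i$ be integers, and let $Y$ be an irreducible component
of $\{X\in R_{p_i}:\kappa_Q(X)\geq N\}$ of codimension at most $c$. Then, for
some $i'$ with $i<i'\leq i+h$, there is a round cone
$B\subseteq Y\cap R_{p_{i'}}$, of codimension at most $c$ in $R_{p_{i'}}$, with
$\delta_B(Q)\geq\delta$.
\end{lemma}

\subsection{Growing the Kernel}

The triangular specialization is used in the next lemma.

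\begin{lemma}[One-Sided Growth]\label{l:growth}
Let $Q$ be small and full, with $e(Q)<E$. Suppose that $Q$ is
$(\delta,c,j)$-singular, where $\delta\geq1$, $c+2E\leq C$, and $j+2h\leq J$.
Then some $Q/\tau$ is $(\delta+1,c+2E,j+2h)$-singular.
\end{lemma}

The pencil $Q/\tau$ need not be full. For an atom, however, deleting one row and
one column preserves fullness. So we apply the lemma on both sides.

\begin{proposition}[Growth]\label{prop:growth}
Let $Q$ be a small atom of size $n\geq2$, with $e(Q)<E$. Suppose that $Q$ is
$(\delta,c,j)$-singular, where $\delta\geq1$, $c+4E\leq C$, and $j+4h\leq J$.
Then there is a small full square pencil $Q'$ of size $n-1$, with
$e(Q')\leq e(Q)+1$, that is $(\delta+1,c+4E,j+4h)$-singular.
\end{proposition}

\subsection{Halving the Pencil}

The two halves of a narrow pencil interact through few coordinates. A large
kernel must therefore leave a trace in one of them. This is the step that needs
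the bound on the width.

\begin{lemma}[Cut]\label{l:cut}
Let $Q$ be a full square pencil of size $n\geq2$ and width at most $w$, and let
$B$ be a round cone with $\delta_B(Q)>2w$. Then there is a full square pencil
$Q'$, of size at most $\lceil n/2\rceil$ and width at most $w$, such that
$e(Q')\leq e(Q)+2w$ and either $\delta_B(Q')\geq1$ or $\delta_{B^\top}(Q')\geq1$.
\end{lemma}

Thm.~\ref{thm:identities} follows. At most $2w$ applications of
Prop.~\ref{prop:growth}, and at most one of Lemma~\ref{l:cut}, halve the size of
a singular pencil. After $\ell$ such phases the size is $1$, and a full pencil
of size $1$ cannot vanish on a cone of small codimension. The bookkeeping is in
Appendix~\ref{app:identities}.

\section{Polynomial Convertibility for Narrow Terms}\label{sect:conversion}

A \emph{circuit} builds a polynomial from letters and the constants $0,1,-1$ by
binary sums and products. With $s$ gates, its degree is at most $2^s$.

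\begin{corollary}[Identity Testing at Unbounded Degree]\label{coro:pit}
There is a randomized algorithm that, given a circuit with $s$ gates computing
$f$ and an integer $w\geq1$, runs in time polynomial in $s$ and $w$. It always
accepts if $f=0$. It rejects with probability at least $1/2$ if $f\neq0$ and $f$
has width at most $w$.
\end{corollary}

Only the output of the circuit is required to be narrow. Together with the
results of Sect.~\ref{sect:terms}, the dimension bound gives our result on the
$\lambda$-calculus.

\begin{theorem}[Comparing Narrow Results]\label{thm:conversion}
There is a randomized algorithm that, given derivations
$\sigma\colon t_0\to_\beta^*t$ and $\sigma'\colon u_0\to_\beta^*u$ and an
integer $W\geq1$, has the following properties.
\begin{enumerate}
\item \emph{Cost}: it runs in time polynomial in $\|\sigma\|$, $\|\sigma'\|$,
and $W$.
\item \emph{Equal Results}: if $t=u$, it always accepts.
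\item \emph{Different Results}: if $t\neq u$ and both have width at most $W$, it
rejects with probability at least $1/2$.
\end{enumerate}
The same holds if $t$ and $u$ are given as unfoldings of shared terms, with the
sizes of these in place of $\|\sigma\|$ and $\|\sigma'\|$.
\end{theorem}

When $t$ and $u$ are $\beta$-normal, this tests the convertibility of $t_0$ and
$u_0$. A rejection is correct whatever the widths are, and repetition makes the
error exponentially small.

\section{Conclusions and Future Work}

Evaluation under abstractions can make results exponentially deep, which the
sharing used for Open CBV cannot express. We have shown that random matrices of
polynomial dimension still tell such results apart, as long as they are narrow.
The algorithm is a plain evaluation of the equations of Lemma~\ref{l:paths}, and
algebraic geometry appears only in its analysis.

\paragraph{Future Work.}
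\begin{enumerate}
\item \emph{Wide Terms.} Does a polynomial dimension suffice for all shared
terms? Apart from the choice of parameters, only Lemma~\ref{l:cut} uses the
width. What is missing is a family of balanced cuts for wide pencils that
survives the deletions made by Prop.~\ref{prop:growth}.
\item \emph{The True Dimension.} We have not optimized the exponent $6$, and we
do not know whether the dependence on $\log L$ is needed.
\item \emph{Determinism.} We do not know a deterministic polynomial-time test
for narrow terms.
\end{enumerate}

\newpage
\appendix
\section*{Technical Appendix}

\section{Notations and Standard Results}\label{app:basic}

Varieties are over $\C$. The projectivization of a cone or vector space $B$ is
noted $\PP(B)$. We freely use the basic theory of dimension, divisors, and
coherent cohomology~\cite{Hartshorne}, and the following facts.

\begin{proposition}\label{prop:standard}
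\begin{enumerate}
\item\label{p:dim} \emph{Dimension}: if $Y\subseteq\C^n$ is irreducible of
codimension $c$ and $\Lambda$ is an affine subspace that meets $Y$, then
$Y\cap\Lambda$ has codimension at most $c$ in $\Lambda$. A morphism $Z\to Z'$ of
nonempty varieties has a fibre of dimension at least $\dim Z-\dim Z'$.
\item\label{p:bezout} \emph{B\'ezout inequality}~\cite{Heintz}: an irreducible
component of codimension $c$ of a set defined by polynomials of degree at most
$b$ has degree at most $b^c$.
\item\label{p:snapper} \emph{Snapper's theorem}~\cite{Kleiman}: if $\FF$ is a
coherent sheaf and $\LL,\LL'$ are line bundles on a projective variety $Z$, then
$\chi(\FF\otimes\LL^j\otimes\LL'^{\,n})$ is a polynomial in $(j,n)$ of total
degree at most $\dim Z$.
\item\label{p:primes} \emph{Chebyshev's bound}: the interval $(x,2x]$ contains
$\Omega(x/\log x)$ primes.
\item\label{p:acit} \emph{Commutative identity testing}~\cite{Schwartz,IM}:
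there is a randomized polynomial-time algorithm that, given a commutative
arithmetic circuit over $\mathbb Z$ of any degree, always accepts if it computes
$0$, and otherwise rejects with probability at least $1/2$.
\end{enumerate}
\end{proposition}

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proofs of Section~\ref{sect:terms} (Terms, Sharing, and Polynomials)}

\begin{proof}[of Lemma~\ref{l:sharing}]
ES nodes are created only by the function $\sub(A,x,B)$. It returns $B$ if $A$
is the variable $x$, returns $A$ if $A$ is another variable, and returns a new
node $A\esub xB$ otherwise. So the left child of an ES node is never a variable.

Variables have height $0$. To \emph{expose} a non-variable node $A$ is to write
$\unf A$ as $\unf{A_1}\,\unf{A_2}$, or as $\lambda y.\unf{A_1}$ with $y$
globally fresh, for nodes $A_i$ that are no higher than $A$. Cases:
\begin{itemize}
\item \emph{Application}: return the two children.
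\item \emph{Abstraction} $\lambda x.A'$: take a fresh $y$ and return
$\sub(A',x,y)$.
\item \emph{ES} $A'\esub xB$: expose $A'$, and replace each returned node $A_i$
by $\sub(A_i,x,B)$. There is no capture, because $y$ is fresh.
\end{itemize}
By induction the bound on heights holds, and the number of new nodes is linear
in the height of $A$.

To perform a step at position $\pi$, expose the nodes along $\pi$, then the
redex and its abstraction. Form the contractum with $\sub$, and rebuild the
$|\pi|$ constructors above it. This takes $|\pi|+2$ exposures and increases the
height by at most $|\pi|+1$. All heights are thus at most $\|\sigma\|$, and
there are $O(\|\sigma\|)$ exposures in total. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:paths}]
The polynomials do not depend on the names of bound variables, and each leaf of
$t$ contributes exactly one monomial to exactly one of them. Changing $\bt$ back
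to $\at$ recovers the positions of all leaves, and hence the shape of $t$. The
index, or the place of $\bt$, gives the name or the binder of each leaf. This
proves the first point.

The equations follow by classifying leaves. For the last one, a leaf of
$t\isub yu$ is either a leaf of $t$ other than a free occurrence of $y$, or a
leaf of a copy of $u$. In the second case it is not bound from outside the
copy. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:padding}]
Choose $*$ such that $f:=P_*(t)-P_*(u)\neq0$, and name all bound variables apart
from each other and from the free ones. The subterms met along a path within one
level have different sizes, so they are different sections. Every monomial of
$P_*(t)$ or $P_*(u)$ therefore has the form
$\omega_0\rt\omega_1\rt\cdots\rt\omega_q$, where each $\omega_i$ has no $\rt$
and has length less than $W$.

Let $\zt$ be a new letter, and let $\pad$ replace each factor $\omega_i\rt$ by
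$\omega_i\rt\zt^{W-1-|\omega_i|}$. This is injective on words, so
$g:=\pad(f)\neq0$, and $g$ has degree at most $W(H+1)$. We write $\pad_j$ for
the variant of $\pad$ that counts $j$ additional letters in $\omega_0$.

\emph{Width.} If $\partial_\omega P_*(t)\neq0$, then $\omega$ leads to a subterm
$s$. The residual is $P_*(s)$ if $\omega$ has no $\bt$. Otherwise it is
$P_y(s)$, for the dangling variable $y$ whose binder is marked. Hence the words
$\omega$ with $q$ letters $\rt$ give a set $\mathcal P_q$ of at most $W$ nonzero
residuals.

Now take a word of length $qW+j$, with $0\leq j<W$, by which $\pad(P_*(t))$ has
a nonzero residual. If its last $j$ letters contain no $\rt$, the residual is
$\pad_j(P)$ for some $P\in\mathcal P_q$. Otherwise it is $\zt^{W-j}\pad(P)$ for
some $P\in\mathcal P_{q+1}$. So $\pad(P_*(t))$ has width at most $2W$. The same
holds for $u$, and so $g$ has width at most $4W$.

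\emph{Evaluation.} Suppose that $g(X)\neq0$ in dimension $d$. Let $E_{i,j}$,
for $0\leq i,j<W$, be the matrix units, and put
\[
\widehat X_x:=\sum_{j<W-1}E_{j,j+1}\otimes X_x\ \ (x\in\{\lt,\at,\bt\}),\qquad
\widehat X_\rt:=\sum_{j<W}E_{j,0}\otimes X_\rt X_\zt^{W-1-j}.
\]
The blocks in row $0$ of $f(\widehat X)$ add up to $g(X)$. Thus
$f(\widehat X)\neq0$. \qed
\end{proof}

\subsection{Proofs of Section~\ref{sect:identities} (Narrow Polynomials Are Not
Identities)}\label{app:identities}

\subsubsection{Pencils.}

\begin{proof}[of Lemma~\ref{l:pencils}]
Call a graded subspace $S'$ \emph{tight} if $\dim QS'=\dim S'$.
\begin{enumerate}
\item Let $n$ be the size, let $U\subseteq T^*$ be graded, and put
$S':=(Q^\top U)^\perp$. Then $QS'\subseteq U^\perp$. Fullness gives
$n-\dim Q^\top U\leq n-\dim U$, as required. The square matrices $Q_0$ and
$Q_0^\top$ have kernels of equal dimension.

\item Take a maximal chain $0=S^0\subsetneq\dots\subsetneq S^r=S$ of tight
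subspaces, and let $Q^j\colon S^j/S^{j-1}\to QS^j/QS^{j-1}$ be the induced
pencils. They are square, and they are atoms by maximality.

The restriction of $Q_0$ to $S^j\to QS^j$ has a kernel of dimension at most
$e(Q)$. Being square, it has a cokernel of the same dimension. The cokernel of
$Q^j_0$ is a quotient of this one, and $Q^j$ is square. So $e(Q^j)\leq e(Q)$.
Finally, the kernel dimension of a block triangular matrix is at most the sum of
those of its diagonal blocks.

\item We have $\dim Q(S'+S'')+\dim Q(S'\cap S'')\leq\dim QS'+\dim QS''$. By
fullness, a sum of tight subspaces is therefore tight. Let $S^{\max}$ be the
largest one. As $\dim QS^{\max}\leq\dim S<\dim T$, there is a homogeneous
$\tau\notin QS^{\max}$. Passing to $Q/\tau$ preserves $\dim QS'$ for tight $S'$,
and lowers it by at most one for the others. \qed
\end{enumerate}
\end{proof}

\begin{proof}[of Lemma~\ref{l:linear}]
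Let $V_i$ be the span of the residuals of $f$ by words of length $i$. Both $V_0$
and $V_L$ have dimension $1$. Put $S:=\bigoplus_{i<L}V_i$ and
$T:=\bigoplus_{0<i\leq L}V_i$. Let $Q_a:=\partial_a$ for $a\geq1$, and let $Q_0$
be zero on $V_0$ and minus the identity on the other summands. The claims on
width, size, and $e(Q)$ are immediate.

Suppose that $\dim QS'<\dim S'$ for a graded $S'$. Since $\ker Q_0=V_0$, this
forces $V_0\subseteq S'$ and $QS'=Q_0S'=\bigoplus_{0<i<L}S'_i$. By induction
$S'_i=V_i$ for all $i<L$. Then $V_L\subseteq QS'$, a contradiction. So $Q$ is
full.

Given $X\in R_d$ and $v\in\C^d$, put $z_0:=f\otimes v$ and
$z_{i+1}:=\sum_a(\partial_a\otimes X_a)z_i$. Then $Q(X)$ maps
$(z_0,\dots,z_{L-1})$ to $z_L=1\otimes f(X^\top)^\top v$. This is zero for all
$v$ if $f$ is an identity in dimension $d$. \qed
\end{proof}

\subsubsection{Rounding.}

\begin{proof}[of Lemma~\ref{l:rounding}]
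Let $G:=\mathrm{SL}_p\subseteq\mathrm{GL}_d$. It preserves $Y$ and $R_p$. Its
centre is generated by $\zeta I$, for a primitive $p$-th root of unity $\zeta$,
and acts trivially on $R_p$. A representation, or an equivariant sheaf on a
variety on which the centre acts trivially, has \emph{character} $\alpha$ if
$\zeta I$ acts on it as $\zeta^\alpha$. We use the following observation:
\begin{quote}
$(\dagger)$ a finite-dimensional representation of character
$\alpha\not\equiv0\pmod p$ has dimension divisible by $p$.
\end{quote}
Indeed, $\zeta I$ is a commutator in $G$, namely that of suitable scalar
multiples of $\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$ and of a cyclic shift.
So it acts with determinant $1$.

Let $n:=\dim\PP(R_p)$, so that $n\geq c$. For a coherent sheaf $\FF$ on
$\PP(R_p)$, put
\[
\nu(\FF):=\sum_{i=0}^{n-c}(-1)^i\binom{n-c}{i}\chi(\FF(-i)).
\]
This is the $(n-c)$-th finite difference of the Hilbert polynomial of $\FF$. It
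is additive in exact sequences, and it is zero if the support of $\FF$ has
dimension less than $n-c$.

\emph{Step 1: the degree as a sum of values of $\nu$.} Let
$\mathcal T_q:=\mathcal{T}\!or_q(\OO_{\PP(Y)},\OO_{\PP(R_p)})$, computed on
$\PP(R_d)$. These are $G$-equivariant coherent sheaves on $\PP(R_p)$, supported
on $\PP(Y\cap R_p)$. By the Koszul resolution of the linear subspace $\PP(R_p)$,
the alternating sum of their Hilbert polynomials is the
$(\dim R_d-\dim R_p)$-th finite difference of the Hilbert polynomial of
$\PP(Y)$. Since $(\dim R_d-\dim R_p)+(n-c)=\dim\PP(Y)$, we get
\[
\sum_q(-1)^q\nu(\mathcal T_q)=\Delta .
\]
Suppose that $Y\cap R_p$ contains no round cone of codimension at most $c$. We
show that $p$ then divides $\nu(\FF)$ for every equivariant coherent sheaf $\FF$
supported on $\PP(Y\cap R_p)$. This contradicts $p\nmid\Delta$.

\emph{Step 2: reductions.} We argue by induction on the dimension of the
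support. As $G$ is connected, the components of the support are $G$-stable. Some
product of their ideal sheaves annihilates $\FF$. Filtering $\FF$ accordingly,
we may assume that it is an $\OO_Z$-module for one reduced component $Z$.
Splitting $\FF$ under the action of the centre, we may also assume that it has a
character $\alpha$. If $\dim Z<n-c$, then $\nu(\FF)=0$.

Otherwise, the cone over $Z$ has codimension at most $c$, so it is not round.
There is then a pencil $Q\colon S\to T$ whose generic kernel dimension $\kappa$
on it is prime to $p$.

\emph{Step 3: a line bundle of nonzero character.} The matrix $Q(X)$ defines an
equivariant map of vector bundles on $Z$,
\[
\textstyle\bigoplus_iS_i\otimes\C^p\otimes\OO(i)\longrightarrow
\bigoplus_iT_i\otimes\C^p\otimes\OO(i).
\]
Over a dense $G$-stable open set, its kernel is a section of the Grassmann
bundle of $\kappa$-planes in the source. Let $\widetilde Z$ be the closure of
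this section. The projection $\pi\colon\widetilde Z\to Z$ is projective,
birational, and equivariant, and the centre acts trivially on $\widetilde Z$.
The determinant $\LL$ of the tautological subbundle has character $\kappa$.

\emph{Step 4: interpolation.} Put
\[
g(j):=\sum_{i=0}^{n-c}(-1)^i\binom{n-c}{i}
\chi\bigl(\widetilde Z,\ \pi^*(\FF(-i))\otimes\LL^j\bigr).
\]
Since $\dim\widetilde Z\leq n$, Prop.~\ref{prop:standard}.\ref{p:snapper} shows
that $g$ is a polynomial of degree at most $c\leq p-2$. The cohomology groups
involved in $g(j)$ have character $\alpha+j\kappa$. By $(\dagger)$, $p$ divides
$g(j)$ for all $j$ outside a single residue class modulo $p$. For $j_0$ in that
class, the vanishing of the $(p-1)$-th finite difference gives
\[
g(j_0)=-\sum_{i=1}^{p-1}(-1)^i\binom{p-1}{i}g(j_0+i)\equiv0\pmod p .
\]
So $p$ divides every value of $g$ on the integers.

By the projection formula and the Leray spectral sequence,
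$g(0)=\sum_q(-1)^q\nu(R^q\pi_*\pi^*\FF)$. The sheaves with $q>0$, and the kernel
and cokernel of $\FF\to\pi_*\pi^*\FF$, are equivariant and have supports of
dimension less than $\dim Z$. By the induction hypothesis,
$\nu(\FF)\equiv g(0)\equiv0\pmod p$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:window}]
We have $8E(J+1)=O(M^5)$. Let $x:=K'M^6$ for a large absolute constant $K'$.
Then $x\geq8C$, and $(x,2x]$ contains at least $8E(J+1)$ primes by
Prop.~\ref{prop:standard}.\ref{p:primes}. Divide this interval into $8E$ equal
parts. One of them contains $J+1$ primes. Take $K:=2K'$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:descent}]
The set in the statement is stable under the connected group of scalings and
conjugations, so its component $Y$ is a cone. The set is defined by minors of
$Q(X)$, whose degree is at most $2^\ell p_i\leq p_J^{\ell+2}$. By
Prop.~\ref{prop:standard}.\ref{p:bezout}, the degree of $Y$ is at most
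$p_J^{C(\ell+2)}<p_J^h$. So some prime $p$ among $p_{i+1},\dots,p_{i+h}$ does
not divide it.

Lemma~\ref{l:rounding} gives a round cone $B\subseteq Y\cap R_p$ of codimension
at most $c$. For $X\in B$,
\[
\kappa_Q(X)=\kappa_Q(X\oplus0)-e(Q)(p_i-p)
\geq(\delta-\tfrac12)p-\tfrac18p>(\delta-1)p .
\]
Since $B$ is round, $\delta_B(Q)\geq\delta$. \qed
\end{proof}

\subsubsection{Growing the Kernel.}

The vector found by the triangular specialization depends on the matrices and
need not be homogeneous. The following lemma repairs both defects.

\begin{lemma}[Homogeneous Witness]\label{l:witness}
Let $U$ be a graded space of dimension $e$, and let $B$ be a cone with
$\dim B>2e$. Let $\mathcal I\subseteq B\times U$ be closed, and stable under the
maps $(X,\xi)\mapsto(\zeta X,\eta D_\zeta\xi)$ for $\zeta,\eta\in\C^\times$.
Suppose that for general $X\in B$ there is $\xi\neq0$ with
$(X,\xi)\in\mathcal I$. Then there is a homogeneous $\xi\neq0$ such that
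$\{X:(X,\xi)\in\mathcal I\}$ has codimension at most $2e$ in $B$.
\end{lemma}

\begin{proof}
The set $\mathcal I$ defines a closed subvariety $\overline{\mathcal I}$ of the
projective bundle of lines in $\bigoplus_iU_i\otimes\OO(i)$ over $\PP(B)$, and
$\overline{\mathcal I}$ dominates $\PP(B)$. Its generic fibre has a point over a
finite extension of the function field of $\PP(B)$. Normalizing $\PP(B)$ in this
extension, we obtain a normal projective variety $Z$, a finite map
$Z\to\PP(B)$, and a rational map $s\colon Z\dashrightarrow\overline{\mathcal I}$
over $\PP(B)$.

Fix a homogeneous basis of $U$. Suppose that two coordinates of $s$, of degrees
$i\neq i'$, are not identically zero. Their ratio is a nonzero rational section
of the pullback of $\OO(i-i')$ to $Z$. This bundle or its inverse is ample, so
it is nontrivial as long as $\dim Z\geq1$. The ratio therefore has a zero or a
pole along some prime divisor $\Gamma$.

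Since $Z$ is normal and $\overline{\mathcal I}$ is projective, $s$ is defined at
the generic point of $\Gamma$. One of the two coordinates vanishes there.
Replace $Z$ by the normalization of $\Gamma$. The map to $\PP(B)$ is still
finite, the dimension drops by one, and one more coordinate is identically zero.

After fewer than $e$ repetitions, $s$ takes its values in
$\PP(B)\times\PP(U_i)$ for a single $i$, and its image has dimension at least
$\dim\PP(B)-e$. Some fibre of the projection of this image to $\PP(U_i)$ has
dimension at least $\dim\PP(B)-2e$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:growth}]
Let $Q\colon S\to T$ and $U:=\ker Q_0$. By hypothesis there is $d=p_i$, with
$i\leq j$, such that $\{X\in R_d:\kappa_Q(X)\geq\delta d\}$ has a component $Y$
of codimension at most $c$. Lemma~\ref{l:descent} gives $p=p_{i'}$, with
$i<i'\leq j+h$, and a round cone $B\subseteq Y\cap R_p$ of codimension at most
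$c$, with $\delta_B(Q)\geq\delta$.

If $\delta_B(Q)>\delta$, then any nonzero homogeneous $\tau$ will do. Assume
that $\delta_B(Q)=\delta$. Put $k:=d-p$ and $s:=c+Ek$, so that $s\leq p/4$. Let
$r:=(\dim S-\delta)p$ be the generic rank of $Q(X)$ on $B$.

\emph{Step 1: triangular extensions.} Fix $X\in B$ with $\kappa_Q(X)=\delta p$.
Let $\Lambda$ be the space of $m$-tuples $F$ of $p\times k$ matrices, and define
$X^F\in R_d$ by
\[
X^F_a:=\begin{pmatrix}X_a&F_a\\0&0\end{pmatrix}.
\]
We have $X^0\in Y$. By Prop.~\ref{prop:standard}.\ref{p:dim}, the set of $F$
with $X^F\in Y$ has codimension at most $c$ in $\Lambda$.

For each such $F$ we have $\kappa_Q(X^F)\geq\delta d>\kappa_Q(X)$. So some
vector in the kernel of $Q(X^F)$ has a nonzero component
$\eta\in S\otimes\C^k$. The two block rows of the equation say that
$\eta\in U\otimes\C^k$ and
\begin{equation}\label{eq:extend}
\sum_{a\geq1}(Q_a\otimes F_a)\,\eta\ \in\ \operatorname{im}Q(X).
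\end{equation}

\emph{Step 2: one vector serves for most extensions.} The pairs $(F,[\eta])$
that satisfy Eq.~\eqref{eq:extend} form a closed subset of
$\Lambda\times\PP(U\otimes\C^k)$, of dimension at least $\dim\Lambda-c$. The
second factor has dimension less than $Ek$. So, for some fixed $\eta\neq0$, the
solutions $F$ have codimension at most $s$ in $\Lambda$. They form a linear
subspace.

Write $\eta=\sum_q\xi_q\otimes\mathbf e_q$ in the standard basis of $\C^k$, and
pick $q$ with $\xi:=\xi_q\neq0$. For a given $a\geq1$, consider the tuples $F$
that are zero except for the $q$-th column $v$ of $F_a$. We find that
$Q_a\xi\otimes v\in\operatorname{im}Q(X)$ for all $v$ in a subspace of
codimension at most $s$ in $\C^p$. Hence
\begin{equation}\label{eq:rank}
\rk\bigl[\,Q(X)\ \big|\ Q_a\xi\otimes I_p\,\bigr]\leq r+s
\qquad\text{for all }a\geq1 .
\end{equation}

\emph{Step 3: fixing the vector.} Eq.~\eqref{eq:rank} defines a closed subset of
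$B\times U$. It is stable under the maps of Lemma~\ref{l:witness}, because
$Q(\zeta X)=D_\zeta Q(X)D_\zeta^{-1}$ and
$Q_aD_\zeta=\zeta^{-1}D_\zeta Q_a$. Moreover $\dim B\geq p^2-C>2E$. That lemma
gives a homogeneous $\xi\neq0$ in $U$ for which Eq.~\eqref{eq:rank} holds on a
subset of $R_p$ of codimension at most $c+2E$.

Since $Q$ is full and $Q_0\xi=0$, some $\tau:=Q_a\xi$ is nonzero. It is
homogeneous. The rank of $(Q/\tau)(X)$ is the rank in Eq.~\eqref{eq:rank} minus
$p$. On the subset just found we therefore have
\[
\kappa_{Q/\tau}(X)\geq(\dim S)\,p-(r+s-p)=(\delta+1)p-s .
\]

\emph{Step 4: rounding up.} The pencil $Q/\tau$ is small, and $s\leq p/2$. So
Lemma~\ref{l:descent} applies to it, with $N:=(\delta+1)p-s$. It shows that
$Q/\tau$ is $(\delta+1,c+2E,j+2h)$-singular. \qed
\end{proof}

\begin{proof}[of Prop.~\ref{prop:growth}]
By Lemma~\ref{l:growth}, some $Q/\tau$ is $(\delta+1,c+2E,j+2h)$-singular. By
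Eq.~\eqref{eq:transpose}, $A:=(Q/\tau)^\top$ is $(\delta,c+2E,j+2h)$-singular.
The pencil $A$ is the restriction of $Q^\top$ to $\tau^\perp$. By
Lemma~\ref{l:pencils}.\ref{p:transpose} it is full, and $e(A)\leq e(Q)$.

A second application of Lemma~\ref{l:growth} gives a nonzero homogeneous
$\varphi\in S^*$ such that $A/\varphi$ is $(\delta+1,c+4E,j+4h)$-singular. This
pencil is square of size $n-1$. So its transpose
$Q'\colon\ker\varphi\to T/\C\tau$ is singular with the same parameters, and
$e(Q')\leq e(Q)+1$.

A nonzero graded $S'\subseteq\ker\varphi$ is a proper subspace of $S$. As $Q$ is
an atom, $\dim Q'S'\geq\dim QS'-1\geq\dim S'$. Thus $Q'$ is full. \qed
\end{proof}

\subsubsection{Halving the Pencil.}

\begin{proof}[of Lemma~\ref{l:cut}]
Choose $i$ and a graded subspace $S'$ of dimension $\lfloor n/2\rfloor$ with
$S_{<i}\subseteq S'\subseteq S_{\leq i}$. Let $T':=QS'$, which is contained in
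$T_{\leq i+1}$. Since $QS_{\geq i}\subseteq T_{\geq i}$, fullness gives
$\dim T_{\geq i}\geq\dim S_{\geq i}$. As $Q$ is square, this means that
$\dim T_{<i}\leq\dim S_{<i}$. Therefore
\[
0\leq b:=\dim T'-\dim S'\leq\dim T_i+\dim T_{i+1}\leq2w .
\]
Let $A\colon S'\to T'$ be the restriction of $Q$, and let
$A'\colon T'^\perp\to S'^\perp$ be the restriction of $Q^\top$. Both are full.
Each has a source of dimension at most $\lceil n/2\rceil$ and a target with $b$
more dimensions, and $e(A),e(A')\leq e(Q)$.

The pencil $Q$ is block triangular, with diagonal blocks $A$ and $A'^\top$. By
Eq.~\eqref{eq:transpose},
\[
2w<\delta_B(Q)\leq\delta_B(A)+\delta_B(A'^\top)
=\delta_B(A)+\delta_{B^\top}(A')+b .
\]
So $\delta_B(A)\geq1$ or $\delta_{B^\top}(A')\geq1$. Apply
Lemma~\ref{l:pencils}.\ref{p:trim} to the corresponding pencil $b$ times. The
result is full and square, its kernels are no smaller, and $e$ has increased by
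at most $b$. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:identities}]
Let $\ell:=\lceil\log_2(2wL)\rceil$, and take the parameters and primes of
Sect.~\ref{sect:identities}. Suppose that a nonzero $f$, of width at most $w$
and degree at most $L$, is an identity in a dimension $d\geq KM^6$. Then it is
an identity in dimension $p_0$. By scaling, so are its homogeneous components.
Their residuals are homogeneous components of those of $f$, so their width is at
most $w$. We may thus assume that $f$ is homogeneous. Its degree is positive,
because a nonzero constant is not an identity.

Let $Q$ be the pencil of Lemma~\ref{l:linear}. It is small, and it is
$(1,0,h)$-singular by Lemma~\ref{l:descent} with $Y:=R_{p_0}$.

We perform phases $i=\ell,\dots,1$. Phase $i$ starts with a full square pencil
of size at most $2^i$ that is singular with $\delta=1$. It ends with such a
pencil of size at most $2^{i-1}$. Within the phase we keep a full square pencil
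$Q$, an integer $\delta\geq1$, and a round cone $B$ with
$\delta_B(Q)\geq\delta$, and we repeat the following.

Factor $Q$ into atoms $Q^j$ by Lemma~\ref{l:pencils}.\ref{p:atoms}. The numbers
$\delta_B(Q^j)$ are nonnegative integers, and their sum is at least $\delta$.
\begin{itemize}
\item \emph{Some atom of size at most $2^{i-1}$ has $\delta_B\geq1$.} The phase
ends with this atom.
\item \emph{Otherwise.} At most one atom has size greater than $2^{i-1}$. So
there is exactly one, and it has $\delta_B\geq\delta$. If $\delta>2w$, apply
Lemma~\ref{l:cut} to it, which ends the phase. If $\delta\leq2w$, apply
Prop.~\ref{prop:growth} to it, and continue with $\delta+1$.
\end{itemize}

It remains to check the side conditions. A phase uses Prop.~\ref{prop:growth} at
most $2w$ times and Lemma~\ref{l:cut} at most once. Over all phases, therefore:
\begin{itemize}
\item the width and the size never increase;
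\item $e$ stays at most $1+4M<E$;
\item the codimension stays at most $2M\cdot4E=C$;
\item the index of the prime stays at most $h+2M\cdot4h=J$.
\end{itemize}

We end with a full pencil $Q$ of size $1$ such that $Q(X)=0$ on a cone of
codimension at most $C$ in some $R_p$, with $p\geq8C$. Such a pencil is a
nonzero constant or a nonzero linear form in the letters. In the first case
$Q(X)$ never vanishes. In the second it vanishes in codimension $p^2>C$. Both
are contradictions. \qed
\end{proof}

\subsection{Proofs of Section~\ref{sect:conversion} (Polynomial Convertibility
for Narrow Terms)}

\begin{proof}[of Cor.~\ref{coro:pit}]
Let $d$ be given by Thm.~\ref{thm:identities} for width $w$ and degree $2^s$. It
is polynomial in $w$ and $s$. Replace each letter by a $d\times d$ matrix of
distinct commuting indeterminates. Every entry of the resulting matrix has a
commutative circuit over $\mathbb Z$ of polynomial size. Test each of them by
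Prop.~\ref{prop:standard}.\ref{p:acit}, and accept iff all tests accept.

If $f=0$, all entries are zero. If $f\neq0$ has width at most $w$, some entry is
nonzero by Thm.~\ref{thm:identities}. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:conversion}]
By Lemma~\ref{l:sharing}, we may assume that $t$ and $u$ are the unfoldings of
shared terms of total size $s$. Their depth is at most $2^s$. At most $s+1$
indices $*$ are relevant. Applied at every node and for every index,
Lemma~\ref{l:paths} gives a circuit with $O(s^2)$ gates that computes all the
differences $P_*(t)-P_*(u)$.

Let $d$ be given by Thm.~\ref{thm:identities} for width $4W$ and degree
$W(2^s+1)$. It is polynomial in $W$ and $s$. As in the previous proof, test
whether all the differences are identities in dimension $Wd$, and accept iff all
tests accept. This takes polynomial time.

If $t=u$, all the differences are zero. If $t\neq u$ and both have width at most
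$W$, then by Lemma~\ref{l:padding} and Thm.~\ref{thm:identities} one of the
differences is not an identity in dimension $Wd$. The algorithm then rejects
with probability at least $1/2$. \qed
\end{proof}

\end{document}
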